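# Finding Stable Partners with Limited Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a marriage market with $n$ men and $n$ women, a pair is *stable* if it is matched in some stable matching. We determine how much the two sides must communicate to find the stable pairs. Sending all preference lists costs $O(n^2\log n)$ bits, and the best lower bound so far was $\Omega(n^2)$, due to Gonczarowski, Nisan, Ostrovsky and Rosenbaum. We show that neither bound is tight: the randomized communication complexity is $\Theta(n^2\log\log n)$. Deterministic protocols need $\Theta(n^2\log n)$ bits, and algorithms that ask pairwise comparisons need $\Theta(n^2\log n)$ queries even with randomization. The lower bounds already hold for finding the stable partners of a single agent, even if the man-optimal and the woman-optimal matchings are given for free.

## 1 Introduction

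Every marriage market has a stable matching [Gale and Shapley, 1962], and it may have exponentially many. For an individual agent, this large set is summarized by a short one: her *stable partners*, the agents to whom some stable matching assigns her. This set tells her whether the choice of a stable mechanism affects her at all, and which outcomes are open to her. Gusfield [1987] showed how to compute the stable partners of all agents in $O(n^2)$ time, and Knuth, Motwani and Pittel [1990] studied their number in random markets.

These algorithms assume that the preference lists have already been collected. The lists contain $\Theta(n^2\log n)$ bits, and eliciting them is often the expensive part of running a market. Gonczarowski, Nisan, Ostrovsky and Rosenbaum [2019] proved that $\Omega(n^2)$ bits are needed to find a stable matching, to decide whether a given pair is stable, or to find a linear number of stable pairs. They drew attention to the remaining logarithmic gap. Even for finding one stable matching, they knew of no $o(n^2\log n)$ protocol and of no $\omega(n^2)$ lower bound. We close this gap for the following question.

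> *How much must the agents reveal about their preferences in order to learn their stable partners?*

### 1.1 The Model

There are $n$ men and $n$ women, and each agent strictly ranks all agents of the other side. In a perfect matching $\mu$, we write $\mu(u)$ for the partner of agent $u$. A man and a woman *block* $\mu$ if they prefer each other to their partners, and $\mu$ is *stable* if no pair blocks it. The *man-optimal* stable matching gives every man his best stable partner, and the *woman-optimal* one is defined symmetrically. We consider three problems.

- **All-Pairs:** list all stable pairs.
- **Partners:** list the stable partners of one given agent.
- **$k$-Pairs:** given $k$ pairs, decide whether all of them are stable.

In the *communication model*, Alice holds the men's lists, Bob holds the women's lists, and the cost is the worst-case number of bits they exchange. Lower bounds in this model apply to arbitrary yes/no queries about one side's preferences. In the *comparison model*, a query asks an agent which of two candidates she prefers, and the cost is the worst-case number of queries. Randomized algorithms may use public coins and may err with probability at most $1/3$ on each input. Logarithms are in base 2.

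We use two classical facts; both are proved in the book of Gusfield and Irving [1989].

**Fact 1.1** ([Knuth, 1976]). *If $\mu$ and $\mu'$ are stable and a pair belongs to $\mu$ but not to $\mu'$, then one of its members prefers $\mu$ and the other prefers $\mu'$.*

For a stable matching $\mu$ and a man $m$, let $s_\mu(m)$ be his favorite among the women who prefer him to their partners, if such a woman exists. A *rotation exposed in $\mu$* is a cyclic sequence of distinct men $m_1,\dots,m_r$ with $s_\mu(m_i)=\mu(m_{i+1})$ for all $i$. *Eliminating* it matches each $m_i$ to $s_\mu(m_i)$.

**Fact 1.2** ([Irving and Leather, 1986; Gusfield, 1987]). *Eliminating an exposed rotation gives a stable matching. Every stable matching other than the woman-optimal one exposes a rotation. If a sequence of eliminations leads from the man-optimal to the woman-optimal matching, then every stable pair appears in one of the matchings along it.*

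### 1.2 Our Contribution

In Section 2 we construct a market in which the stable partners of one man encode $\Theta(n^2)$ comparisons between integers. It shows that collecting all lists is optimal in two of our models.

**Informal Theorem 1.** *All-Pairs and Partners require $\Theta(n^2\log n)$ bits for deterministic protocols. They also require $\Theta(n^2\log n)$ comparisons, with or without randomization.*

Our main result is that randomized protocols can do better, although they cannot reach $O(n^2)$.

**Informal Theorem 2.** *The randomized communication complexity of All-Pairs and of Partners is $\Theta(n^2\log\log n)$.*

The protocol is given in Section 3. Bob runs the full-information rotation algorithm on a coarse version of the men's lists, in which women are grouped into nested buckets. He asks Alice to split a bucket only when he needs it. Her answers may total $\Theta(n^2\log n)$ bits. However, we show that once the women's lists are fixed, only $2^{O(n^2\log\log n)}$ sequences of answers are possible, so short hashes can replace them.

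The matching lower bound is proved in Section 4. All our lower bounds follow from bounds for $k$-Pairs. For $k$ between a large constant and $\lfloor n/3\rfloor-2$, this problem requires $\Omega(n^2\log k)$ deterministic bits, $\Omega(n^2\log k)$ comparisons, and $\Omega(n^2\log\log k)$ randomized bits. Thus $O(n^2)$ is impossible as soon as an unbounded number of pairs is tested.

Our lower bounds do not apply to finding one stable matching or to testing one pair. Our protocol solves these problems as well, but we do not determine their complexity.

### 1.3 Related Work and Discussion

Knuth [1976] asked whether a stable matching can be found in subquadratic time. Ng and Hirschberg [1990] gave a negative answer for deterministic algorithms that query ranks and list entries. Segal [2007] proved an $\Omega(n^2)$ bound on deterministic and nondeterministic communication, and Chou and Lu [2010] proved $\Omega(n^2\log n)$ bounds in restricted query and sketching models.

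The work closest to ours is that of Gonczarowski et al. [2019], whose randomized lower bounds are reductions from set disjointness. They observe that one stable matching has a certificate of $O(n^2)$ bits, which is an obstacle to stronger bounds. We avoid this obstacle because certifying $k$ stable pairs may take $k$ different matchings. Rosenbaum [2025] extended the disjointness approach to stable roommates, and Bampis et al. [2024] studied competitive query algorithms when one side's lists are known.

We rely on several ideas from communication complexity. Hashing a message against the receiver's list of candidates goes back to Orlitsky [1990], and Lemma 3.4 is a simple case of the compression method of Braverman and Rao [2014]. The distribution in Section 4 was used for the greater-than function by Viola [2015] and by Braverman and Weinstein [2016], who bounded its discrepancy and its information cost. Göös, Jayram, Pitassi and Watson [2018] showed how such bounds transfer to yes-inputs, and hence to conjunctions. The direct-sum step follows Bar-Yossef et al. [2004] and Barak et al. [2013]. We claim no novelty for these tools, and we prove the versions that we need. Our contributions are the market of Section 2, the protocol with its counting argument, and the tight bounds that result.

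## 2 Warm-up: Deterministic Protocols and Comparisons

Sending or sorting all lists solves every one of our problems at cost $O(n^2\log n)$. We now build the market used in all the lower bounds. Let $N=\lfloor n/3\rfloor$ and $1\le k\le N-2$. Alice holds a matrix $a$ and Bob holds a matrix $b$, both in $\{0,\dots,k\}^{N\times N}$.

**Groups.** There are three groups $X,Y,Z$, each with $N$ men and $N$ women indexed by $\mathbb Z_N$. Within a group, the *shift* of man $i$ and woman $j$ is $(j-i)\bmod N$. Men prefer smaller shifts and women prefer larger ones.

In an isolated group, every stable matching uses a single shift. To see this, let man $i$ have the largest shift $s$, and suppose that $s>0$. He prefers woman $i+s-1$ to his partner, so she must have a shift above $s-1$. Her shift is therefore $s$, and her partner is man $i-1$. Repeating the argument shows that all men have shift $s$.

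**Links.** A *link of type $(p,q)$* joins a man and a woman from different groups. He ranks her between his group members of shifts $p$ and $p+1$. She ranks him between her group members of shifts $q$ and $q+1$. Agents inserted into the same gap are ordered by index. Thus, when both are matched within their groups,

$$
\text{he prefers her iff his shift exceeds } p,\qquad \text{she prefers him iff her shift is at most } q. \tag{1}
$$

Let $z$ be man $0$ of $Z$ and let $y$ be man $0$ of $Y$. Let $w_t$ and $x_t$ be woman $t$ of $Z$ and of $X$, respectively. We add the following links.

- For all $i,j$, a link of type $(a_{ij},b_{ij})$ between man $i$ of $X$ and woman $j$ of $Y$.
- For $t=1,\dots,k$, a link of type $(t-1,t-1)$ between $z$ and $x_t$.
- For $t=1,\dots,k$, a link of type $(t,t)$ between $y$ and $w_t$.

The remaining $n-3N$ men and women form couples who rank each other first. Call a pair *listed* if it lies within a group, is a link, or is one of these couples. Every agent ranks all other candidates last, in a fixed order. The men's lists depend only on $a$, and the women's lists only on $b$.

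Let $\mu_t$ match every group at shift $t$ and match the extra couples. By (1), a link of type $(p,q)$ blocks $\mu_t$ exactly when $p<t\le q$, and no other pair blocks it. The matching $\mu_0$ gives every man his first choice and $\mu_{N-1}$ gives every woman hers. So both extreme stable matchings are known in advance.

**Lemma 2.1.** *For $1\le t\le k$, the pair $(z,w_t)$ is stable if and only if there is no $(i,j)$ with $a_{ij}<t\le b_{ij}$. Hence the $k$ pairs $(z,w_1),\dots,(z,w_k)$ are all stable if and only if $a\ge b$ entrywise.*

*Proof.* If there is no such $(i,j)$, then $\mu_t$ is stable and contains $(z,w_t)$.

Conversely, let $\mu$ be a stable matching that contains $(z,w_t)$. All pairs of $\mu$ are listed, since both members of an unlisted pair would prefer $\mu_0$, contrary to Fact 1.1.

The women of $X$ are listed only with the men of $X$ and with $z$, who is taken. So $X$ is matched internally. The women of $Y$ are listed only with the men of $Y$ and of $X$, so $Y$ is matched internally as well. By stability, $X$ uses a single shift $t_X$ and $Y$ uses a single shift $t_Y$.

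Since $z$ prefers $x_t$ to $w_t$ and the pair $(z,x_t)$ does not block, we have $t_X\ge t$. Since $w_t$ prefers $y$ to $z$ and the pair $(y,w_t)$ does not block, we have $t_Y\le t$. If $a_{ij}<t\le b_{ij}$, then $t_X>a_{ij}$ and $t_Y\le b_{ij}$, so the corresponding link blocks $\mu$. This is a contradiction.

For the last claim, if $a_{ij}<b_{ij}$ for some $(i,j)$, take $t=b_{ij}$. ∎

The $k$ pairs share the man $z$. Hence every lower bound for these instances of $k$-Pairs also holds for Partners and All-Pairs.

**Theorem 2.2.** *Every deterministic protocol for $k$-Pairs communicates at least $N^2\log(k+1)$ bits.*

*Proof.* By Lemma 2.1, each of the $(k+1)^{N^2}$ inputs $(a,a)$ is accepted. If $(a,a)$ and $(a',a')$ have the same transcript, then $(a,a')$ and $(a',a)$ have that transcript too. This gives $a\ge a'$ and $a'\ge a$, so $a=a'$. ∎

**Theorem 2.3.** *For $k\ge6$, every randomized algorithm for $k$-Pairs asks $\Omega(n^2\log k)$ comparisons.*

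*Proof.* Suppose that the algorithm asks $T$ comparisons. Let $D=N^2$, and call the entries of the matrix *cells*. For $\ell\in\{0,\dots,k-1\}^D$, consider the yes-instance $a=b=\ell$.

Raising $b_{ij}$ by one gives a no-instance. This change only moves man $i$ of $X$ up by one gap in the list of woman $j$ of $Y$. The only answers that can change are her comparisons of that man with

- a man $i'$ of $X$ with $|\ell_{ij}-\ell_{i'j}|\le1$, or
- her group member of shift $\ell_{ij}+1$.

Call these comparisons *close* for the cell $(i,j)$. With the same coins, the runs on the two instances agree unless the run on $\ell$ asks a close comparison for $(i,j)$. So it asks one with probability at least $1/3$.

By averaging, we can fix the coins so that, for uniform $\ell$, the expected number of cells with a close comparison is at least $D/3$. Then at least a $1/5$ fraction of all $\ell$ have at least $D/6$ such cells.

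For such an $\ell$, form a graph on the cells and one extra vertex $\star$. A close comparison of the first kind joins $(i,j)$ to $(i',j)$, and one of the second kind joins $(i,j)$ to $\star$. At least $D/6$ vertices are not isolated, so the graph contains a forest with $F=\lceil D/12\rceil$ edges.

We can recover $\ell$ from four pieces of data:

- the $T$ answers;
- the subset of the queries that forms the forest;
- the difference of the two entries of $\ell$ along each forest edge between cells;
- one entry of $\ell$ in each of the $D-F$ components of the forest that avoid $\star$.

This suffices because an edge to $\star$ determines the entry of its cell. Therefore $k^D/5\le 4^T3^Fk^{D-F}$, which gives $T\ge\frac12\left(F\log(k/3)-\log5\right)$. ∎

Taking $k=N-2$ in Theorems 2.2 and 2.3 proves Informal Theorem 1.

## 3 A Randomized Protocol

We now show that hashing reduces the factor $\log n$ to $\log\log n$.

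**Theorem 3.1.** *There is a randomized protocol for All-Pairs that communicates $O(n^2\log\log n)$ bits and errs with probability at most $1/n$.*

The main subroutine starts from a publicly known stable matching $\mu_0$ and works in *rounds*. In round $t$ it eliminates all rotations exposed in $\mu_t$, and so obtains $\mu_{t+1}$. Exposed rotations are disjoint, and eliminating one leaves the others exposed. So Fact 1.2 applies, and the process ends at the woman-optimal matching $\mu_T$. Let $U=\mu_0\cup\dots\cup\mu_T$.

A pair $(m,w)$ is *live* in round $t$ if $w$ prefers $m$ to $\mu_t(w)$. In that case we also say that $w$ is live for $m$. The pair *dies in round $t$* if it is live in round $t-1$ but not in round $t$. Women only improve, so a pair never becomes live again. Bob can tell which pairs are live. To find the exposed rotations, he only needs each man's favorite live woman.

**Buckets.** Let $h=\lceil\log n\rceil$. For each man, split the positions $1,\dots,n$ of his list into halves, recursively, until the intervals have length at most $h$. This gives a binary tree with at most $4n/h$ nodes and at most $h+1$ levels. Better positions are on the left.

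Nodes are *opened* in preorder. Before a node $v$ is opened, both players know a set $C_v$ of women whose positions lie in $v$. This set includes all such women who are still live for the man. At the root it contains all women.

> **Algorithm 1: Bucket-and-Rotate**
>
> For $t=0,1,2,\dots$:
>
> 1. For each man $m$ in a fixed order, repeat the following while $m$ has an unopened node and no woman in his opened leaves is live for him. Let $v$ be his next node in preorder.
>    - Bob names $m$ and sends the set $R_v$ of women in $C_v$ who are not live for $m$. Let $L_v=C_v\setminus R_v$.
>    - If $v$ is internal, Alice says for each woman in $L_v$ which child of $v$ contains her. This defines the sets $C$ of the two children.
>    - If $v$ is a leaf, Alice sends the position within $v$ of each woman in $L_v$.
> 2. Bob computes the rotations exposed in $\mu_t$. If there are none, he announces $\mu_t$ and $U$ and stops. Otherwise he eliminates them all to obtain $\mu_{t+1}$.

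The opened leaves of $m$ cover a prefix of his list, and Bob knows the position of every live woman in that prefix. So Bob can test the loop condition. After Step 1 he knows $s_{\mu_t}(m)$, or knows that it does not exist. The algorithm is therefore correct. It also has the following property:

$$
\text{when a node of } m \text{ is opened, no woman to the left of that node is live for } m. \tag{2}
$$

**Lemma 3.2.** *In Algorithm 1, Alice sends at most $4n^2/h$ messages and Bob sends $O(n^2\log\log n)$ bits.*

*Proof.* Alice sends one message per opened node, and there are at most $4n^2/h$ nodes in total.

At node $v$, Bob sends $O(\log n)+\log\binom{|C_v|}{|R_v|}$ bits. The first terms add up to $O(n^2)$, and his final announcement also takes $O(n^2)$ bits.

For the second terms, let $c=\sum_v|C_v|$ and $d=\sum_v|R_v|$. Each pair appears in at most one set $C_v$ per level and is removed at most once. So $c\le n^2(h+1)$ and $d\le n^2$. Hence

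$$
\prod_v\binom{|C_v|}{|R_v|}\le\binom cd\le\left(\frac{e\,n^2(h+1)}{d}\right)^{d}\le\big(e(h+1)\big)^{n^2},
$$

because the third expression increases with $d$ for $d\le n^2(h+1)$. Taking logarithms completes the proof. ∎

The next lemma is the central step. It says that the women's lists almost determine what Alice will say.

**Lemma 3.3.** *Fix $\mu_0$ and the women's lists. As the men's lists range over all profiles for which $\mu_0$ is stable, Algorithm 1 has at most $2^{O(n^2\log\log n)}$ transcripts.*

*Proof.* We encode a run in $O(n^2\log\log n)$ bits, so that a decoder who knows $\mu_0$ and the women's lists can recover its transcript.

**Step 1: the matchings.** Consider a rotation eliminated in a round $t\ge1$. We claim that some pair involving one of its men dies in round $t$.

Suppose not. When a man moves in round $t-1$, the pair he moves to dies in round $t$. So none of the rotation's men moved in round $t-1$. Their sets of live women are also the same in rounds $t-1$ and $t$. Then the rotation was already exposed in $\mu_{t-1}$, and its men did move in round $t-1$. This is a contradiction.

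Choose one such pair for each rotation and call it a *trigger*. We record the set of triggers, the set $U$, and the set of men who move in round $0$. This takes $O(n^2)$ bits.

Suppose that the decoder has recovered $\mu_0,\dots,\mu_t$. If $t\ge1$, it can tell which triggers die in round $t$. Each of them identifies a man in a rotation of round $t$, and every such rotation is represented. For $t=0$ the recorded set of men serves the same purpose. If no man is identified, then $t=T$.

Let $m$ be an identified man and let $w=\mu_t(m)$. The successive partners of $w$ are her partners in $U$, from worst to best. So the decoder knows her next partner $m'$, who belongs to the same rotation as $m$. Repeating this from $m'$ until it returns to $m$ recovers the whole rotation. Thus the decoder obtains $\mu_{t+1}$.

By induction, the decoder knows all the matchings. It therefore knows which pairs are live in every round.

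**Step 2: the opening times.** Every man opens nodes in round $0$. Suppose that $m$ opens a node in a round $t\ge1$. Then his opened leaves contained a live woman at the end of Step 1 of round $t-1$, and they contain none at the start of round $t$. So some pair of $m$ dies in round $t$. Mark one such pair for each such round.

Also mark the last node that $m$ opens in each round in which he opens any. All these marks take $O(n^2)$ bits.

The marked nodes of $m$ cut the opened part of his preorder into segments. The first segment is opened in round $0$. The later segments are opened, in order, in the rounds in which his marked pairs die. So the decoder knows which nodes are opened, and in which rounds.

**Step 3: the buckets.** Pairs that are not live in round $0$ are removed at the root, and the decoder knows them.

For any other pair $(m,w)$, let $v$ be the deepest opened node of $m$ with $w\in L_v$. We record the depth of $v$ and Alice's answer about $w$ at $v$, which is either a child or a position within a leaf. This takes $O(\log h)$ bits per pair.

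The node $v$ is opened in a round in which $(m,w)$ is live. Every node of $m$ that has the same depth and is opened later lies to the right of $v$. By (2), it is opened only when $(m,w)$ is no longer live. Hence $v$ is *the last node of $m$ at the recorded depth that is opened while $(m,w)$ is live*. The decoder can identify it from Steps 1 and 2.

The nodes $u$ with $w\in L_u$ are exactly $v$ and its ancestors. At each proper ancestor, Alice's answer about $w$ is the child that leads to $v$. So the decoder recovers all sets $C_u$, $L_u$, $R_u$ and all of Alice's answers. The openings are ordered by round, then by man, then by preorder, so the transcript is determined. ∎

It remains to turn a bound on the number of transcripts into a bound on communication.

**Lemma 3.4.** *Consider a deterministic protocol in which Alice sends at most $r$ messages and Bob sends at most $\beta$ bits. Suppose that each input of Bob is compatible with at most $2^H$ transcripts. For every $\varepsilon\in(0,1)$, the protocol can be simulated with error probability at most $\varepsilon$ using*

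$$
\beta+O\big(H+r\log(r(H+2)/\varepsilon)\big)\ \text{bits}.
$$

*Proof.* Bob sends his messages unchanged. When Alice is due to speak, Bob considers the transcripts that are compatible with his input and with the history so far. Let $p(\xi)$ be the fraction of them in which her next message is $\xi$.

Using fresh public coins, assign independent uniform hash bits to every possible message. Let $c=\lceil\log(r(H+2)/\varepsilon)\rceil$. In stage $j=0,1,\dots$, Alice has sent the first $c+j$ hash bits of her message. If some $\xi$ with $p(\xi)\ge2^{-j}$ matches these bits, Bob adopts it. Otherwise he asks for one more bit.

The true message $\xi^*$ qualifies by stage $\lceil\log(1/p(\xi^*))\rceil\le H+1$. Stage $j$ has at most $2^j$ candidates, so a wrong one matches with probability at most $2^{-c}$. A union bound over the messages and stages of the correct run bounds the error by $r(H+2)2^{-c}\le\varepsilon$.

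In an error-free run, the message $\xi^*$ costs at most $c+2\log(1/p(\xi^*))+4$ bits. The product of the values $p(\xi^*)$ over the run is at least $2^{-H}$. So Alice's messages cost at most $r(c+4)+2H$ bits in total. The players abort if they exceed the resulting budget or receive a malformed message. ∎

*Proof of Theorem 3.1.* Apply Lemma 3.4 to Algorithm 1, with $r=O(n^2/\log n)$ and $\beta,H=O(n^2\log\log n)$ as given by Lemmas 3.2 and 3.3. For any inverse-polynomial error, the cost is $O(n^2\log\log n)$. We use this subroutine twice, each time with error at most $1/(2n)$.

The first call finds the woman-optimal matching $\mu^W$. Write $m_1,\dots,m_n$ and $w_1,\dots,w_n$ for the real agents, and add dummy men $e_1,\dots,e_n$ and dummy women $d_1,\dots,d_n$. The lists in the enlarged market are as follows.

- Man $m_i$ ranks $d_i$ first, then the real women in his own order, then the rest.
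- Man $e_i$ ranks $w_i$ first, then $d_1,\dots,d_n$, then the rest.
- A real woman ranks the real men in her own order, then the dummy men.
- A dummy woman ranks $e_1,\dots,e_n$, then the real men.

Giving every man his first choice is a publicly known stable matching. Starting from it, the subroutine finds the woman-optimal matching of the enlarged market.

The matching $\mu^W\cup\{(e_i,d_i):i\le n\}$ is stable in that market. So in the matching found, every real woman has a real partner who is at least as good for her as in $\mu^W$. Its restriction to the real agents is stable in the original market, and therefore equals $\mu^W$.

The second call runs on the original market and starts from $\mu^W$, with the roles of the two sides and of the two players exchanged. By Fact 1.2, the set $U$ that it announces consists of exactly the stable pairs. ∎

The list of stable pairs also determines both extreme stable matchings and shows whether the stable matching is unique.

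## 4 The Randomized Lower Bound

We complement Theorem 3.1 with a matching negative result.

**Theorem 4.1.** *There is a constant $k_0$ such that, for $k_0\le k\le\lfloor n/3\rfloor-2$, every randomized protocol for $k$-Pairs communicates $\Omega(n^2\log\log k)$ bits.*

By Lemma 2.1, such a protocol decides whether $a\ge b$ holds in all $N^2$ entries. We show that each entry contributes $\Omega(\log\log k)$ bits.

Let $S=\lfloor\log(k+1)\rfloor$ and $K=2^S$. Identify $\{0,\dots,K-1\}$ with strings of $S$ bits, most significant bit first. Define two distributions $\nu_1,\nu_0$ on pairs $(A,B)$ as follows. Choose $j\in\{1,\dots,S\}$ uniformly, and give $A$ and $B$ a common uniform prefix of length $j-1$. Their $j$-th bits are $(1,0)$ under $\nu_1$ and $(0,1)$ under $\nu_0$. All later bits are independent and uniform. Thus $A>B$ under $\nu_1$, and $A<B$ under $\nu_0$.

**Lemma 4.2.** *For all $P,Q\subseteq\{0,\dots,K-1\}$,*

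$$
\nu_0(P\times Q)\ge\nu_1(P\times Q)-\frac{4\sqrt{|P||Q|}}{K\sqrt S}.
$$

*Proof.* For a prefix $x$, write the densities of $P$ among the extensions of $x1$ and of $x0$ as $F_x+\varphi_x$ and $F_x-\varphi_x$. Define $G_x$ and $\psi_x$ from $Q$ in the same way.

Given $j$ and the common prefix $x$, the two probabilities of $P\times Q$ differ by

$$
(F_x+\varphi_x)(G_x-\psi_x)-(F_x-\varphi_x)(G_x+\psi_x)=2(\varphi_xG_x-F_x\psi_x).
$$

Let $\mathbb E_j$ denote the average over prefixes of length $j-1$. Orthogonality of martingale differences gives $\sum_j\mathbb E_j\varphi_x^2\le|P|/K$. Jensen's inequality gives $\mathbb E_jG_x^2\le|Q|/K$ for each $j$. By Cauchy–Schwarz,

$$
\frac1S\sum_j\mathbb E_j|\varphi_xG_x|\le\frac{\sqrt{|P||Q|}}{K\sqrt S}.
$$

The term $F_x\psi_x$ satisfies the same bound. ∎

**Lemma 4.3.** *Consider a protocol with public and private coins that decides whether $A\ge B$, with error at most $1/3$ on every input. Let $\Pi$ consist of its transcript and its public coins. For $(A,B)\sim\nu_1$ and sufficiently large $S$,*

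$$
\mathcal I:=I(A;\Pi\mid B)+I(B;\Pi\mid A)\ge\frac{\log S}{96}-1.
$$

*Proof.* Put $\delta=S^{-1/8}$ and $\lambda=\log(1/\delta)$. As usual for protocols, we can write $\Pr[\Pi=\pi\mid A=\alpha,B=\beta]=f_\pi(\alpha)g_\pi(\beta)$ with $f_\pi,g_\pi\ge0$. Let

$$
\bar f_\pi(\beta)=\mathbb E[f_\pi(A)\mid B=\beta]\qquad\text{and}\qquad\Lambda=\log\frac{f_\Pi(A)}{\bar f_\Pi(B)}.
$$

Then $\mathbb E\Lambda=I(A;\Pi\mid B)$ and $\mathbb E\,2^{-\Lambda}\le1$. Since $\max(-\Lambda,0)\le2^{-\Lambda}$, we get $\mathbb E\max(\Lambda,0)\le\mathcal I+1$. By Markov's inequality,

$$
\Pr[\Lambda>\lambda]\le(\mathcal I+1)/\lambda. \tag{3}
$$

We next write the protocol as a mixture of rectangles. For $\omega=(\pi,s,s')$ with $s,s'>0$, let

$$
P_\omega=\{\alpha:f_\pi(\alpha)>s\},\qquad Q_\omega=\{\beta:g_\pi(\beta)>s'\}.
$$

We integrate over $\omega$ by summing over $\pi$ and using Lebesgue measure for $s$ and $s'$. For every input and every $\pi$, the triples $(\pi,s,s')$ whose rectangle $P_\omega\times Q_\omega$ contains the input have measure equal to the probability of $\pi$. Hence

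$$
\nu_1(\alpha,\beta)\cdot\mathbf 1[(\alpha,\beta)\in P_\omega\times Q_\omega]
$$

is a probability density for $(\omega,A,B)$ that extends the distribution of $(\Pi,A,B)$.

Trim each rectangle by setting

$$
P'_\omega=\{\alpha\in P_\omega:\nu_1(\{\alpha\}\times Q_\omega)\ge\delta^3/K\},\qquad Q'_\omega=\{\beta\in Q_\omega:\nu_1(P_\omega\times\{\beta\})\ge\delta^3/K\}.
$$

Both $|P'_\omega|/K$ and $|Q'_\omega|/K$ are at most $\nu_1(P_\omega\times Q_\omega)/\delta^3$. Since $\delta^3\sqrt S=1/\delta$, Lemma 4.2 gives

$$
\nu_0(P_\omega\times Q_\omega)\ge\nu_0(P'_\omega\times Q'_\omega)\ge\nu_1(P'_\omega\times Q'_\omega)-4\delta\,\nu_1(P_\omega\times Q_\omega). \tag{4}
$$

We now bound the mass lost by trimming. Write $\rho(\omega,\beta)=\nu_1(A\in P_\omega\mid B=\beta)$. If $B\notin Q'_\omega$, then either the marginal probability of the value $B$ is below $\delta/K$, or $\rho(\omega,B)<\delta^2$. The first event has probability at most $\delta$.

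For the second event, condition on $\Pi=\pi$ and $B=\beta$. The density of $s$ is then $\rho(\omega,\beta)/\bar f_\pi(\beta)$. If $\Lambda\le\lambda$, then $s<f_\pi(A)\le\bar f_\pi(\beta)/\delta$. Therefore

$$
\Pr[\Lambda\le\lambda\text{ and }\rho(\omega,B)<\delta^2]\le\delta^2/\delta=\delta.
$$

Together with (3), this shows that $\Pr[B\notin Q'_\omega]\le\kappa$, where $\kappa=2\delta+(\mathcal I+1)/\lambda$. By symmetry, $\Pr[A\notin P'_\omega]\le\kappa$.

Finally, integrate (4) over the triples $\omega$ whose transcript accepts. The protocol accepts with probability at most $1/3$ under $\nu_0$, and at least $2/3$ under $\nu_1$. So

$$
\tfrac13\ge\tfrac23-2\kappa-4\delta,\qquad\text{that is,}\qquad\tfrac13\le8\delta+2(\mathcal I+1)/\lambda.
$$

Once $\delta\le1/48$, this gives $\mathcal I+1\ge\lambda/12=(\log S)/96$. ∎

*Proof of Theorem 4.1.* Let $D=N^2$. By Lemma 2.1, a protocol of cost $C$ for $k$-Pairs decides whether $\mathbf A\ge\mathbf B$ entrywise, for $\mathbf A,\mathbf B\in\{0,\dots,K-1\}^D$. Let $M$ be its transcript and $R$ its public coins.

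We derive a protocol for a single pair $(A,B)$. The players publicly choose a uniform index $i$ and place their inputs in entry $i$. They publicly sample $\mathbf A_{<i}$ and $\mathbf B_{>i}$ from the marginals of $\nu_1$, independently across entries. Alice privately samples $\mathbf A_{>i}$ given $\mathbf B_{>i}$, and Bob privately samples $\mathbf B_{<i}$ given $\mathbf A_{<i}$, so that every entry other than $i$ has distribution $\nu_1$. They then run the given protocol.

In every entry other than $i$, Alice's number is the larger one. So the new protocol decides whether $A\ge B$, with error at most $1/3$.

If $(A,B)\sim\nu_1$, then $(\mathbf A,\mathbf B)\sim\nu_1^D$ independently of $i$, and the view $\Pi$ of the new protocol satisfies

$$
\begin{aligned}
I(A;\Pi\mid B)&=\frac1D\sum_iI(\mathbf A_i;M\mid\mathbf A_{<i},\mathbf B_{\ge i},R)\\
&\le\frac1D\sum_iI(\mathbf A_i;M\mid\mathbf A_{<i},\mathbf B,R)=\frac1D\,I(\mathbf A;M\mid\mathbf B,R)\le\frac CD.
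\end{aligned}
$$

The first inequality holds because $\mathbf B_{<i}$ is independent of $\mathbf A_i$ given the other conditioning variables. The same argument, with the entries taken in reverse order, gives $I(B;\Pi\mid A)\le C/D$.

Lemma 4.3 now yields

$$
C\ge\frac D2\left(\frac{\log S}{96}-1\right)=\Omega(n^2\log\log k). \qquad ∎
$$

Taking $k=\lfloor n/3\rfloor-2$ and combining Theorems 3.1 and 4.1 gives our main result.

**Corollary 4.4.** *The randomized communication complexity of All-Pairs and of Partners is $\Theta(n^2\log\log n)$. The lower bound holds even if both extreme stable matchings are given to the players.*

## 5 Future Directions

The main remaining question is the one that Gonczarowski et al. [2019] asked about finding a single stable matching. Its randomized communication complexity lies between $\Omega(n^2)$ and $O(n^2\log\log n)$, and our protocol gives no improvement in the comparison model. Our lower bounds restrict what an $O(n^2)$ solution could look like. It cannot trace a full chain of rotations between the extreme matchings, or even learn all the stable partners of one agent along the way.

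A related question concerns the dependence on $k$. Our bounds for $k$-Pairs are tight when $k=n^{\Omega(1)}$, but we have no matching upper bounds for small $k$.

Finally, the decoder in Lemma 3.4 searches through exponentially many transcripts. We do not know whether All-Pairs admits a protocol that uses $O(n^2\log\log n)$ bits and runs in polynomial time.
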